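\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Slice Functions Computed by Random Monotone Formulas\\
OR\\
How to Replace One Leaf at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brodsky and Pippenger proved that a deep random formula, grown from a
monotone balanced connective other than a projection, computes an
asymptotically uniform slice function when its leaves are drawn from an
even number of variables and the two constants. Their proof rests on
Savick\'y's inductive analysis of correlations of all orders. We give a
short, self-contained proof that uses only correlations of pairs. The
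leaves are replaced, one at a time, by uniformly random functions, and a
replacement matters only if the leaf is pivotal for two assignments at
once. The proof also shows that convergence in total variation takes
$\Theta(n)$ iterations for $n$ variables; the explicit bound of Brodsky
and Pippenger is doubly exponential in $n$.

\noindent{\bf Keywords:} Random Boolean formulas, growth processes, slice
functions, noise stability
\end{abstract}

\section{Introduction}

Composing a Boolean function with itself is an old way of controlling
probabilities. Moore and Shannon~\cite{MS56} used it to make reliable
circuits out of unreliable relays. Valiant~\cite{Val84} placed random
variables at the leaves of such a composition and obtained short monotone
formulas for majority. In his construction one function receives almost
all of the probability. Savick\'y~\cite{Sav90} found the opposite
behavior: with a balanced nonlinear connective, and with literals and
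constants at the leaves, all Boolean functions become equally likely.

Brodsky and Pippenger~\cite{BP03} determined what happens for every
monotone connective when the leaves are not negated. Their main theorem
describes a case that lies between these extremes. If the connective is
balanced and the number $n$ of variables is even, then the random function
eventually agrees with majority wherever there is a strict majority, and
its values on the $\binom{n}{n/2}$ tied assignments become independent fair
bits. That is, it becomes a uniformly random slice function. Such processes
have since been studied by the methods of statistical
physics~\cite{MSR10,MLS20}, but we know of no other proof of this theorem.

The proof in~\cite{BP03} takes the Fourier transform of the distribution
on the set of all $2^{2^n}$ functions. Amplification and a ``Restriction
Lemma'' reduce the problem to the coefficients indexed by sets of tied
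assignments. These are handled by Savick\'y's argument, which derives a
nonlinear recurrence for each coefficient, with an error term involving the
coefficients of smaller sets. Sets of size one and two are treated
separately, and the rest by induction.

Our goal is to show that, for a monotone connective, sets of size two are
enough. If the leaves were uniformly random functions on the tied
assignments, the output would be exactly uniform there. We pass to this
situation one leaf at a time. An old leaf and a new leaf are both fair at
any single tied assignment, so the exchange can be noticed only if the leaf
decides the output at two of them. Monotonicity lets us bound the total
probability of such events by correlations of pairs of outputs. The
transform of the distribution, the Restriction Lemma, the higher
recurrences and the induction are then not needed. The same correlation
also controls the assignments that are not tied, so no separate theory of
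amplification is needed either.

The ingredients have the following sources. Replacing one variable at a
time is Lindeberg's method~\cite{Lin22}. The correlation that we track is
the noise stability, and its basic formulas are
standard~\cite{BKS99,OD14}. Its decay (Lemma~\ref{lem:decay}) is the case
of sets of size two in~\cite{Sav90}. Lemma~\ref{lem:thin} is a variant of
the argument by which Lifshitz~\cite{Lif20} and Keevash, Lifshitz, Long and
Minzer~\cite[Proposition~6.4]{KLLM19} deduce sharp thresholds from noise
sensitivity. The step that we believe to be new is
Lemma~\ref{lem:replace}. Its closest relatives are Newman's
inequality~\cite{New80}, which bounds the dependence among associated
random variables by their covariances, and Mossel's
theorem~\cite[Theorem~1.14]{Mos10} on low-influence functions of pairwise
independent inputs. The values of our leaves are in general neither
associated nor pairwise independent.

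The main theorem is Theorem~\ref{thm:main}, and its proof uses no outside
result. We then read off the rate of convergence, and briefly derive the
limiting distributions of the remaining monotone processes. We do not
revisit the results of~\cite{BP03} on non-monotone connectives, or their
rates for processes that concentrate on a single function.

\section{Definitions}

We write $1$ for true and $-1$ for false, and put $B_n=\{-1,1\}^n$. A
random sign is {\bf fair} if its mean is $0$. A Boolean function $h$ is
{\bf balanced} if its value on independent fair signs is fair, and
{\bf self-dual} if $h(-z)=-h(z)$ for all $z$.

A {\bf growth process} consists of a {\bf connective}
$\alpha:B_k\to\{-1,1\}$ and an {\bf initial distribution} $\mu$ on Boolean
functions on $B_n$. Let $\alpha_0$ be the identity function of one
argument, and let $\alpha_{i+1}$ be $\alpha$ applied to $k$ copies of
$\alpha_i$ with disjoint arguments. If $\alpha$ is monotone and balanced,
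then so is every $\alpha_i$. After $i$ iterations the process produces the
random function
\[F_i(x)=\alpha_i(g_1(x),\ldots,g_{k^i}(x)),\]
where the {\bf leaves} $g_j$ are drawn independently from $\mu$. We denote
the distribution of $F_i$ by $\pi_i$, and call $\lim_i\pi_i$ the
{\bf limiting distribution}.

The {\bf total variation distance} $d$ between two distributions is the
largest difference between the probabilities that they give to an event.
We use the same notation for random variables with those distributions.

A real function $h$ on $B_N$ has a unique expansion
$h(z)=\sum_T\hat h(T)\prod_{j\in T}z_j$, where $T$ ranges over the subsets
of $\{1,\ldots,N\}$. Let $(X_1,Y_1),\ldots,(X_N,Y_N)$ be independent pairs
of fair signs with $\E[X_jY_j]=\rho_j$. Then
\begin{equation}\label{eq:pair}
\E[h(X)h(Y)]=\sum_T\hat h(T)^2\prod_{j\in T}\rho_j,
\end{equation}
because each cross term contains an unpaired fair sign. The
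{\bf stability} of $h$ is the value of~(\ref{eq:pair}) when all the
$\rho_j$ equal $\rho$:
\[S_h(\rho)=\sum_T\hat h(T)^2\rho^{|T|}.\]
It is nondecreasing on $[0,1]$. If $h$ is Boolean and balanced, then
$\hat h(\emptyset)=0$ and $\sum_T\hat h(T)^2=S_h(1)=1$.

Finally, let
\[D_jh=\frac{h|_{z_j=1}-h|_{z_j=-1}}{2}
      =\sum_{T\ni j}\hat h(T)\prod_{l\in T\setminus\{j\}}z_l.\]
If $h$ is a monotone Boolean function, then fixing all arguments except
$z_j$ leaves either a constant or $z_j$ itself. In the second case $j$ is
{\bf pivotal}. Thus $D_jh$ is $1$ when $j$ is pivotal and $0$ otherwise.

\section{Growing Slice Functions}

\subsection{Using Pairs of Assignments}

We first check that stability decays under composition.

\begin{lemma}\label{lem:decay}
If $\alpha$ is monotone, balanced and not a projection, and $0\le r<1$,
then $S_{\alpha_i}(r)\to0$ as $i\to\infty$.
\end{lemma}
\begin{proof}
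If $\alpha$ had degree one, each $\hat\alpha(\{j\})=D_j\alpha$ would be $0$
or $1$. Their squares sum to $1$, so $\alpha$ would be a projection. Hence
$\hat\alpha(T)\ne0$ for some $|T|\ge2$, and $S_\alpha(s)<s$ for $0<s<1$.

Evaluate $\alpha_{i+1}$ on $X$ and $Y$ as in~(\ref{eq:pair}), with all
$\rho_j=r$. The outermost connective receives $k$ independent pairs of
fair signs, each with correlation $S_{\alpha_i}(r)$. Therefore
\begin{equation}\label{eq:compose}
S_{\alpha_{i+1}}(r)=S_\alpha(S_{\alpha_i}(r)),\qquad S_{\alpha_0}(r)=r.
\end{equation}
This sequence decreases to a fixed point of $S_\alpha$ in $[0,r]$, which
must be $0$.
\end{proof}

The next two lemmas bound our two sources of error in terms of stability.
The first deals with the assignments at which the leaves are biased.

\begin{lemma}\label{lem:thin}
Let $h:B_N\to\{-1,1\}$ be monotone, and let $X_1,\ldots,X_N$ be independent
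signs with common mean $\theta\ne0$. Then
$\Pr[h(X)\ne\sgn\theta]\le S_h(1-|\theta|)$.
\end{lemma}
\begin{proof}
By exchanging true and false we may assume that $\theta>0$. Form $Y\le X$
by keeping each $1$ of $X$ independently with probability $1/(1+\theta)$,
and changing it to $-1$ otherwise. Form $Y'$ from the same $X$ by the same
rule, with fresh randomness. The pairs $(Y_j,Y'_j)$ are independent, their
entries are fair, and
\[\E[Y_jY'_j]=4\Pr[Y_j=Y'_j=1]-1=\frac{1-\theta}{1+\theta}.\]
The conditional mean $\E[h(Y)h(Y')\mid X]=\E[h(Y)\mid X]^2$ is never
negative, and by monotonicity it is $1$ when $h(X)=-1$. Hence
\[\Pr[h(X)=-1]\le\E[h(Y)h(Y')]
  =S_h\Bigl(\frac{1-\theta}{1+\theta}\Bigr)\le S_h(1-\theta).\qedhere\]
\end{proof}

The second deals with the assignments at which the leaves are fair.

\begin{lemma}[The Replacement Lemma]\label{lem:replace}
Let $h:B_N\to\{-1,1\}$ be monotone and balanced, let $W$ be a set of $m$
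points, and let $0<r<1$. Let $g_1,\ldots,g_N$ be independent copies of a
random function $g:W\to\{-1,1\}$ such that each $g(x)$ is fair and
$|\E[g(x)g(y)]|\le r$ for $x\ne y$. If $u$ is a uniformly random function
from $W$ to $\{-1,1\}$, then
\[d\bigl(h(g_1,\ldots,g_N),\,u\bigr)\le\binom m2\frac{S_h(r)}{r}.\]
\end{lemma}
\begin{proof}
Take copies $u_1,\ldots,u_N$ of $u$, independent of each other and of the
$g_j$, and put
\[H_j=h(u_1,\ldots,u_j,g_{j+1},\ldots,g_N),\qquad 0\le j\le N.\]
Then $H_0=h(g_1,\ldots,g_N)$. The values of $H_N$ are independent and
fair, so $H_N$ is distributed as $u$.

To compare $H_{j-1}$ with $H_j$, condition on the $N-1$ arguments that they
share. At a point $x$ where $j$ is not pivotal, the two functions take the
same fixed value. At a point where $j$ is pivotal, they take the values
$g_j(x)$ and $u_j(x)$, both of which are fair. So if $j$ is pivotal at no
more than one point, the two conditional distributions are equal. It
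follows that
\[d(H_{j-1},H_j)\le\sum_{\{x,y\}}
   \Pr[\,j\text{ is pivotal at both $x$ and $y$}\,],\]
where the sum is over the two-element subsets of $W$.

The probability on the right is the mean of the product of the values of
$D_jh$ at $x$ and at $y$. Between these two points, the arguments before
$j$ have correlation $0$, and those after $j$ have correlation
$\rho=\E[g(x)g(y)]$. By~(\ref{eq:pair}), applied to $D_jh$, the probability
is
\[\sum_{T:\,\min T=j}\hat h(T)^2\rho^{|T|-1}
  \le\sum_{T:\,\min T=j}\hat h(T)^2r^{|T|-1},\]
with $0^0=1$. Summed over $j$, the right side is $S_h(r)/r$. The triangle
inequality completes the proof.
\end{proof}

For even $n$, let $W=\{x\in B_n: x_1+\cdots+x_n=0\}$ be the set of tied
assignments. The family $\cS_{n/2,n}$ of {\bf slice functions} consists of
the Boolean functions that equal $\sgn(x_1+\cdots+x_n)$ outside $W$; their
values on $W$ are arbitrary. The three lemmas now give the main theorem.

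\begin{theorem}[Brodsky and Pippenger~\cite{BP03}]\label{thm:main}
Suppose that $\alpha$ is monotone, balanced and not a projection, that $n$
is even, and that $\mu$ is uniform on the $n$ projections and the two
constants. Then $\pi_i$ converges to the uniform distribution $\pi$ on
$\cS_{n/2,n}$.
\end{theorem}
\begin{proof}
Put $m=|W|$ and $r=1-2/(n+2)$, and let $g$ be drawn from $\mu$. The mean of
$g(x)$ is $(x_1+\cdots+x_n)/(n+2)$.

For $x\notin W$ this mean has absolute value at least $1-r$. By
Lemma~\ref{lem:thin}, $F_i(x)$ differs from $\sgn(x_1+\cdots+x_n)$ with
probability at most $S_{\alpha_i}(r)$.

For $x\in W$ the sign $g(x)$ is fair. On two distinct points $x$ and $y$,
some projection takes different values and each constant takes equal
values, so $|\E[g(x)g(y)]|\le r$. Thus Lemma~\ref{lem:replace} applies to
the restriction of $F_i$ to $W$.

Let $G_i$ be the slice function that agrees with $F_i$ on $W$. Then
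\begin{equation}\label{eq:main}
d(\pi_i,\pi)\le\Pr[F_i\ne G_i]+d(G_i,\pi)
 \le\left(2^n+\frac1r\binom m2\right)S_{\alpha_i}(r),
\end{equation}
and this tends to $0$ by Lemma~\ref{lem:decay}.
\end{proof}

\subsection{Convergence Bounds}

An explicit bound requires only an estimate for the
recurrence~(\ref{eq:compose}). Let $c=\sum_{|T|\ge2}\hat\alpha(T)^2$, which
is positive by the proof of Lemma~\ref{lem:decay}. For the majority of
three arguments, $c=1/4$.

\begin{theorem}\label{thm:rate}
Under the hypotheses of Theorem~\ref{thm:main}, with $m=\binom{n}{n/2}$,
\[1-(n+2)^{k^i}2^{-m}\ \le\ d(\pi_i,\pi)\ \le\ n\,4^n(1+c)^{-i}.\]
\end{theorem}
\begin{proof}
The lower bound holds because there are $(n+2)^{k^i}$ choices for the
leaves and $2^m$ slice functions. For the upper bound, let $0<s<1$. Then
\[S_\alpha(s)\le(1-c)s+cs^2=s\bigl(1-c(1-s)\bigr)\le\frac{s}{1+c(1-s)},\]
so that $1/S_\alpha(s)-1\ge(1+c)(1/s-1)$. Since $1/r-1=2/n$,
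equation~(\ref{eq:compose}) gives $S_{\alpha_i}(r)\le n(1+c)^{-i}$. Since
$r\ge1/2$ and $m\le2^n$, the factor in parentheses in~(\ref{eq:main}) is at
most $4^n$.
\end{proof}

For a fixed connective, then, $O(n+\log(1/\epsilon))$ iterations make
$d(\pi_i,\pi)$, and with it $\max_f|\pi_i(f)-\pi(f)|$, less than
$\epsilon$. As $m\ge2^n/(n+1)$, it takes $\Omega(n)$ iterations to reach
$d(\pi_i,\pi)\le1/2$. Savick\'y~\cite{Sav95} obtained exponential decay in
$i$ for fixed $n$. The explicit bound in~\cite{BP03} takes effect only
after $\Omega(4^n(k+1)^{2^n})$ iterations.

\subsection{Varying the Initial Distribution}

From now on $n$ is arbitrary, and $\mu$ is uniform on the projections
together with any subset of the two constants. Let $\sigma\in\{-1,0,1\}$ be
the sum of the constants in that subset, and put
$\ell(x)=\sigma+x_1+\cdots+x_n$. Let $W$ be the set on which $\ell$
vanishes, and let $\cS$ be the family of Boolean functions that equal
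$\sgn\ell$ outside $W$. If $n+\sigma$ is odd, then $W$ is empty and $\cS$
has a single member.

\begin{theorem}[\cite{BP03}]
Suppose that $\alpha$ is monotone, balanced and not a projection. If
$\alpha$ is self-dual and $\mu$ uses no constant, then the limiting
distribution is uniform on the self-dual members of $\cS$. Otherwise it is
uniform on $\cS$.
\end{theorem}
\begin{proof}
The mean of a leaf at $x$ is a positive multiple of $\ell(x)$, so
Lemmas~\ref{lem:decay} and~\ref{lem:thin} settle the values outside $W$. On
$W$ the leaves are fair. By Lemmas~\ref{lem:decay} and~\ref{lem:replace},
$F_i$ becomes uniform on any subset of $W$ on which the correlations
$\rho=\E[g(x)g(y)]$, $x\ne y$, lie in $(-1,1)$. Some projection separates
$x$ from $y$, so $\rho<1$. Moreover, $\rho=-1$ only if $y=-x$ and $\mu$
uses no constant. We may therefore assume that it uses none.

If $\alpha$ is self-dual, then so is $F_i$. It then suffices to take a
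subset of $W$ containing one point from each pair $\{x,-x\}$.

If $\alpha$ is not self-dual, regard $F_i$ as $\alpha_{i-1}$ applied to
independent leaves drawn from $\pi_1$. These are fair on $W$, with
correlations $S_\alpha(\rho)$. For $|\rho|<1$ we have
$|S_\alpha(\rho)|\le|\rho|<1$. Finally, $S_\alpha(-1)$ is the average of
$\alpha(z)\alpha(-z)$. This product is $-1$ at $z=(1,\ldots,1)$, and is $1$
at some other $z$ because $\alpha$ is not self-dual. So $|S_\alpha(-1)|<1$
as well, and we may take all of $W$.
\end{proof}

\section{Growing Threshold Functions}

To complete the monotone classification we treat unbalanced connectives.
Here we follow the plan of~\cite{BP03}, using the rational root test in
place of their congruences. The {\bf characteristic polynomial} $A(p)$ is
the probability that $\alpha$ is true when its arguments are independently
true with probability $p$. It has integer coefficients. A {\bf threshold
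function} is a monotone Boolean function, possibly constant, that depends
only on the number of true arguments. We use one classical inequality.

\begin{fact}[\cite{MS56,BES61}]\label{fact:ms}
If $\alpha$ is monotone and is neither a constant nor a projection, then
$p(1-p)A'(p)>A(p)(1-A(p))$ for $0<p<1$.
\end{fact}

\begin{theorem}[\cite{BP03}]
For every monotone unbalanced connective, the limiting distribution exists
and gives probability $1$ to a single threshold function.
\end{theorem}
\begin{proof}
We may assume that $\alpha$ is not constant, so that $A$ is strictly
increasing on $[0,1]$. Fix $x$ and put $p_i=\Pr[F_i(x)=1]$. Since
$p_{i+1}=A(p_i)$, this sequence is monotone and converges to a fixed point
$t$ of $A$.

Suppose that $0<t<1$. Fact~\ref{fact:ms} gives $A'(t)>1$, so the sequence
can converge to $t$ only by reaching it. As $A$ is injective, $t=p_0$,
which is rational. Now $\alpha$ is false whenever at most one argument is
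true; otherwise it would strictly dominate a projection, giving $A(t)>t$.
Hence $A(p)/p-1$ is an integer polynomial with constant term $-1$. Since
$t$ is a rational root of it, $1/t$ is an integer. Exchanging true and
false shows that $1/(1-t)$ is an integer too. Thus $t=1/2$ and
$A(1/2)=1/2$, contrary to the assumption that $\alpha$ is unbalanced.

So $t\in\{0,1\}$ for every $x$. Each $p_i$ is a nondecreasing function of
the number of true arguments in $x$, and therefore so is $t$.
\end{proof}

\section{Conclusion}

For a monotone balanced connective, the single sequence $S_{\alpha_i}(r)$
controls both the concentration off the slice and the independence on it.
Theorem~\ref{thm:rate} determines the number of iterations needed up to a
factor that depends on the connective. We do not know the best constant,
even for the majority of three arguments.

The Replacement Lemma uses monotonicity to identify $D_jh$ with the
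indicator that $j$ is pivotal. For other connectives $D_jh$ can also be
$-1$, and~(\ref{eq:pair}) no longer gives the probability that a leaf is
pivotal twice. It would be interesting to find a replacement argument that
covers all the connectives in Savick\'y's theorem.

\begin{thebibliography}{KLLM19}

\bibitem[BES61]{BES61}
Z.~W. Birnbaum, J.~D. Esary, and S.~C. Saunders.
Multi-component systems and structures and their reliability.
{\em Technometrics}, 3:55--77, 1961.

\bibitem[BKS99]{BKS99}
I.~Benjamini, G.~Kalai, and O.~Schramm.
Noise sensitivity of Boolean functions and applications to percolation.
{\em Publ. Math. IH\'ES}, 90:5--43, 1999.

\bibitem[BP03]{BP03}
A.~Brodsky and N.~Pippenger.
The Boolean functions computed by random Boolean formulas, or how to grow
the right function. arXiv:cs/0302028, 2003.

\bibitem[KLLM19]{KLLM19}
P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer.
Hypercontractivity for global functions and sharp thresholds.
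arXiv:1906.05568, 2019.

\bibitem[Lif20]{Lif20}
N.~Lifshitz.
Hypergraph removal lemmas via robust sharp threshold theorems.
{\em Discrete Analysis}, 2020.

\bibitem[Lin22]{Lin22}
J.~W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung.
{\em Math. Z.}, 15:211--225, 1922.

\bibitem[MLS20]{MLS20}
A.~Mozeika, B.~Li, and D.~Saad.
Space of functions computed by deep-layered machines.
arXiv:2004.08930, 2020.

\bibitem[Mos10]{Mos10}
E.~Mossel.
Gaussian bounds for noise correlation of functions.
{\em Geom. Funct. Anal.}, 19:1713--1756, 2010. arXiv:math/0703683.

\bibitem[MS56]{MS56}
E.~F. Moore and C.~E. Shannon.
Reliable circuits using less reliable relays.
{\em J. Franklin Inst.}, 262:191--208 and 281--297, 1956.

\bibitem[MSR10]{MSR10}
A.~Mozeika, D.~Saad, and J.~Raymond.
Noisy random Boolean formulae: a statistical physics perspective.
arXiv:1003.3806, 2010.

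\bibitem[New80]{New80}
C.~M. Newman.
Normal fluctuations and the FKG inequalities.
{\em Comm. Math. Phys.}, 74:119--128, 1980.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
{\em Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[Sav90]{Sav90}
P.~Savick\'y.
Random Boolean formulas representing any Boolean function with
asymptotically equal probability.
{\em Discrete Math.}, 83:95--103, 1990.

\bibitem[Sav95]{Sav95}
P.~Savick\'y.
Bent functions and random Boolean formulas.
{\em Discrete Math.}, 147:211--234, 1995.

\bibitem[Val84]{Val84}
L.~G. Valiant.
Short monotone formulae for the majority function.
{\em J. Algorithms}, 5:363--366, 1984.

\end{thebibliography}

\end{document}
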